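\documentclass[pre,aps,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\br}{{\bf r}}
\newcommand{\be}{{\bf e}}

\begin{document}

\title{Polymer Unzipping and {\bf PT}-Symmetry Breaking for Arbitrary Potentials in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unzipping of a polymer by a force $g$ breaks the {\bf PT} symmetry of the associated Hatano-Nelson Hamiltonian next to its ground state energy. This holds for every bounded potential in every dimension, in the continuum and on the lattice. On a torus of length $L$ and volume $\Omega$, an unzipped polymer has a pair of non-real eigenvalues within $O(\ln\Omega/L)$ of the ground state energy. Below the unzipping force $g_c$, the limiting spectrum lies in a sector of half-angle $\pi g/2g_c$ about that energy, and a gap $\Gamma$ at zero force leaves a gap of at least $(1-g/g_c)\Gamma$. On rings and long cylinders, no sector narrower than a half-plane contains the spectrum once $g>g_c$. Unzipping and {\bf PT} breaking at the bottom of the spectrum are therefore one transition for every gapped potential, and for every potential on a ring or long cylinder. For gapped lattice potentials the ground state delocalizes at the same force. No randomness, spatial symmetry or solvability is assumed.
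\end{abstract}
\maketitle

\section{Introduction}

A Hamiltonian with an antiunitary symmetry such as {\bf PT} has eigenvalues that are real or form conjugate pairs. The symmetry is broken in the levels that are not real~\cite{Bender}. The Hatano-Nelson (HN) Hamiltonians, with a real potential and an imaginary vector potential $g$, are of this kind. They were introduced for the depinning of flux lines~\cite{HN}. They also describe double stranded DNA pulled apart by a force $g$, where unzipping is the delocalization of the ground state~\cite{SMB,LN}.

Pal, Modak and Mandal~\cite{PMM} proposed that unzipping, delocalization and {\bf PT} breaking are the same transition. Their evidence is the exactly solved delta well in one dimension, together with the diagonalization of rings with one impurity (Model A) or with an impurity and random disorder (Model B). Two facts show that a general statement needs care. The ground state energy is real at every force, by the Perron-Frobenius theorem. Also, the first non-real eigenvalues of Model A appear at a force of order $1/L$~\cite{Liu}, long before the polymer unzips. Neither the ground state alone nor the threshold of the whole spectrum can give the general criterion.

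Much is known in one dimension from transfer matrices. Goldsheid and Khoruzhenko showed that the complex eigenvalues follow a level curve of the Lyapunov exponent~\cite{GK}. Goldsheid and Sodin showed for independent disorder that eigenvalues are real where this exponent exceeds $g$~\cite{GS}. They also deduced reality from Anderson localization in higher dimensions. There, the link between depinning and complex levels has rested on special cases and numerics~\cite{HN}. For Markov generators, thermodynamic affinities confine the spectrum to sectors and ellipses~\cite{OIK,XKDI,KOI}. These are upper bounds on imaginary parts, and do not force a complex level to exist. For an HN ring the sector of Ref.~\cite{OIK} opens to a half-plane as $L\to\infty$ whether or not the polymer is pinned. We know of no earlier result that ties unzipping to the complex spectrum for a general potential in two or more dimensions.

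In this paper we show that the criterion lies in the levels next to the ground state. Theorem~\ref{t1} confines them when the polymer is zipped. Theorems~\ref{t2} and~\ref{t3} force them off the real axis when it is unzipped. These are finite-size statements, valid for each individual potential, and Corollary~\ref{c1} combines them into an equivalence. Section~III treats the lattice, the participation ratio and heterogeneous base sequences. Two of our tools have classical models. Theorem~\ref{t1} interpolates in the force much as Stein interpolated between $L^p$ spaces~\cite{Stein}. Theorem~\ref{t2} tests a trace formula in the manner of Tur\'an's power sum method~\cite{Turan} and of lower bounds on the number of resonances~\cite{JZ}.

\section{Continuum Model}

We set $k_BT$ and the elastic constant to one. The relative coordinate $\br$ of the strands lives on a $d$-dimensional torus. It has length $L\ge3$ along the force, with coordinate $x$ and unit vector $\be$, and width $W\ge1$ in the other directions. We put $W=1$ if $d=1$, and $\Omega=LW^{d-1}$. The transfer Hamiltonian is~\cite{SMB,LN}
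\begin{equation}
H_h=\tfrac12({\bf p}+\mathrm{i}h\be)^2+V(\br),\qquad |V|\le M ,
\label{ham}
\end{equation}
where $V$ is real and otherwise arbitrary. In $d=1$ a delta well may be added (Appendix~\ref{appB}). Physical forces are $h=g\ge0$, but we also use complex $h$. We list the eigenvalues $E_0(h),E_1(h),\dots$ by increasing real part, with algebraic multiplicity. Constants $C$ depend only on $d$, $M$ and $g$, and may change from line to line.

For real $g$, complex conjugation commutes with $H_g$. If $V$ is even, so does the generalized {\bf PT} operation of Ref.~\cite{PMM}, which reverses $\br$, $g$ and $\mathrm{i}$. Both send an eigenvalue to its conjugate. By {\bf PT} breaking we mean the presence of non-real eigenvalues.

Let $k_t(\br,\br')$ be the kernel of $e^{-tH_0}$ on the infinite cylinder obtained by unrolling the $x$ direction. It is positive and symmetric. By the Feynman-Kac formula it lies between $e^{-Mt}$ and $e^{Mt}$ times the free kernel. Since $H_h=e^{hx}H_0e^{-hx}$ on the cylinder, the trace on the torus is a sum over winding numbers,
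\begin{equation}
\mathcal Z_h(t)=\sum_je^{-tE_j(h)}=\sum_{w\in\mathbb Z}e^{hLw}Z_w(t),\qquad
Z_w(t)=\int k_t(\br,\br+wL\be)\,d\br=Z_{-w}(t)\ge0 .
\label{wind}
\end{equation}
The integral is over one period. We use three standard properties.

(P1) For real $g$ the kernel of $e^{-tH_g}$ is positive. Hence $E_0(g)$ is real and simple, has a positive eigenfunction, and equals $-\lim_{t\to\infty}t^{-1}\ln\mathcal Z_g(t)$. By Eq.~\eqref{wind} it is even and concave in $g$. Taking the modulus of the kernel gives $\re E_j(h)\ge E_0(\re h)$.

(P2) The spectrum is periodic under $h\to h+2\pi\mathrm{i}/L$, by a gauge transformation. For imaginary $h$ the operator is self-adjoint.

(P3) There are constants $A,B\ge1$, depending only on $d,M,g$, such that for $g',g''\in[0,g+1]$,
\begin{equation}
\sum_je^{-\re[E_j(g')-E_0(g')]}\le A\Omega,\qquad |E_0(g')-E_0(g'')|\le B .
\label{AB}
\end{equation}
Indeed, comparison with the free kernel gives $|E_0(g')+g'^2/2|\le M$. The sum $\sum_je^{-\re E_j}$ is at most the squared Hilbert-Schmidt norm of $e^{-H_{g'}/2}$. This is at most $e^{M+g'^2/2}\sum_{\bf k}e^{-{\bf k}^2/2}\le C\Omega$, where ${\bf k}$ runs over the momenta of the torus.

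The free energy gained from the force, per unit contour length, and the gap at zero force are
\begin{equation}
\Delta(g)=E_0(0)-E_0(g)\ge0,\qquad \Gamma=E_1(0)-E_0(0).
\end{equation}
The function $\Delta$ is convex and nondecreasing for $g\ge0$, and $\Delta'(g)$ is the extension per unit contour length. The polymer is zipped when $\Delta$ vanishes in the large-size limit, and unzipped otherwise. We begin with the zipped side.

\begin{theorem}\label{t1}
Let $0\le g<g'$ and $\lambda=1-g/g'$. Every eigenvalue of $H_g$ satisfies
\begin{equation}
|\im E_j(g)|\le\tan\Big(\frac{\pi g}{2g'}\Big)\,\big[\re E_j(g)-E_0(g')\big].
\label{sector}
\end{equation}
Moreover,
\begin{equation}
\re E_1(g)-E_0(g)\ge\lambda\Gamma-2\Delta(g')-C/L .
\label{gap}
\end{equation}
\end{theorem}

{\it Proof.} Let $s(h)$ be subharmonic near the strip $0\le\re h\le g'$ and periodic in $\im h$. If $s\le a$ on the left edge and $s\le b$ on the right edge, the maximum principle gives
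\begin{equation}
s(g)\le\lambda a+(1-\lambda)b .
\label{lines}
\end{equation}
We obtain such functions from Vesentini's theorem: the logarithm of the spectral radius of a holomorphic family of bounded operators is subharmonic~\cite{Ves}.

Fix $E_*<E_0(g')$. By (P1), all eigenvalues have real part above $E_*$ for $h$ near the strip. Put
\[
s(h)=\sup_j\,\big|\arg[E_j(h)-E_*]\big| .
\]
For a matrix family, $s$ is the larger of the logarithmic spectral radii of $(H_h-E_*)^{\pm\mathrm{i}}$, so it is subharmonic. In the continuum, the numerical range of $H_h$ gives $|\im E|\le\mathrm{const}\,(1+|\re E|)^{1/2}$, locally uniformly in $h$. For any $\epsilon>0$, the function $\max(s,\epsilon)$ therefore involves locally only a finite group of eigenvalues. These are the eigenvalues of a holomorphic matrix family~\cite{Kato}. So $\max(s,\epsilon)$ is subharmonic, and so is its uniform limit $s$. Now $s=0$ on the left edge by (P2), and $s\le\pi/2$ on the right edge. Equation~\eqref{lines} gives $s(g)\le\pi g/2g'$. Letting $E_*\uparrow E_0(g')$ proves Eq.~\eqref{sector}.

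Next take $s(h)=-\re[E_0(h)+E_1(h)]$. This is the logarithmic spectral radius of the antisymmetric square of $e^{-H_h}$. On the right edge $s\le-2E_0(g')$, by (P1). On the left edge we may take $h=\mathrm{i}\phi$ with $|\phi|\le\pi/L$. There $H_{\mathrm{i}\phi}\ge H_0-|\phi|({\bf p}^2+1)/2$ and ${\bf p}^2/2\le H_0+M$. Since $|E_1(0)|\le C$, the min-max principle gives $E_1(\mathrm{i}\phi)\ge E_1(0)-C/L$. Also $E_0(\mathrm{i}\phi)\ge E_0(0)$. Equation~\eqref{lines} now reads
\[
E_0(g)+\re E_1(g)\ge2E_0(0)+\lambda(\Gamma-C/L)-2(1-\lambda)\Delta(g').
\]
Subtracting $2E_0(g)\le2E_0(0)$ proves Eq.~\eqref{gap}. $\square$

We turn to the unzipped side. Write $\Delta=\Delta(g)$, $\varepsilon_j=E_j(g)-E_0(g)$ and
\[
z(t)=e^{tE_0(g)}\mathcal Z_g(t)=\sum_je^{-t\varepsilon_j}.
\]
If the spectrum were real, we would have $z(t)\ge1$. However, a closed chain profits from the force only by winding around the torus, and a short chain cannot afford to wind. In Eq.~\eqref{wind}, the terms with $w\le0$ sum to at most $\mathcal Z_0(t)$. The terms with $w\ge1$ sum to at most $e^{-L}\mathcal Z_{g+1}(t)$. By (P3),
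\begin{equation}
0<z(t)\le A\Omega\big(e^{-t\Delta}+e^{-L+Bt}\big),\qquad t\ge1 .
\label{dip0}
\end{equation}
As $\Delta\le B$, it follows that
\begin{equation}
z(t)\le2A\Omega\,e^{-T\Delta/4}\quad\text{for } T/4\le t\le T,\quad\text{whenever } 4\le T\le L/2B .
\label{dip}
\end{equation}
The ground state term must be cancelled in this window, and only non-real eigenvalues can cancel it. The next theorem locates them.

\begin{theorem}\label{t2}
There is $C=C(d,M,g)$ with the following property. Whenever $C/L\le\omega\le\Delta/(C\ln\Omega)$, the operator $H_g$ has an eigenvalue $E$ with
\begin{equation}
\omega<|\im E|\le|E-E_0(g)|\le C\omega\ln\Omega .
\end{equation}
In particular, if $\Delta\ge C^2\ln\Omega/L$, a non-real pair lies within $C^2\ln\Omega/L$ of the ground state energy.
\end{theorem}

{\it Proof.} Put $T=\pi/2\omega$. For large $C$, the hypothesis and $\Delta\le B$ give $4\le T\le L/2B$ and $T\Delta\ge4\ln(4A\Omega)$. Thus $z(t)\le1/2$ on $[T/4,T]$.

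Let $m=\lceil\ln(4A\Omega)\rceil$ and $a=3T/4m$. Let $\tau$ be $T/4$ plus a sum of $m$ independent variables uniform on $[0,a]$, so that $T/4\le\tau\le T$. Define
\[
\varphi(\varepsilon)=\langle e^{-\tau\varepsilon}\rangle=e^{-T\varepsilon/4}\Big(\frac{1-e^{-a\varepsilon}}{a\varepsilon}\Big)^m .
\]
Then $\sum_j\varphi(\varepsilon_j)=\langle z(\tau)\rangle\le1/2$. The ground state contributes $\varphi(0)=1$. A level with $|\im\varepsilon|\le\omega$ contributes
\[
\re\varphi(\varepsilon)=\langle e^{-\tau\re\varepsilon}\cos(\tau\im\varepsilon)\rangle\ge0 .
\]
A level with $|\varepsilon|\ge2e/a$ has $|\varphi(\varepsilon)|\le e^{-m}e^{-\re\varepsilon}$, because $\re\varepsilon\ge0$ and $T\ge4$. By Eq.~\eqref{AB}, all such levels together contribute at most $1/4$ in modulus. If there were no other levels, the sum would be at least $3/4$. So some level has $|\im\varepsilon|>\omega$ and $|\varepsilon|<2e/a=16em\omega/3\pi\le C\omega\ln\Omega$. $\square$

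For $V=0$ every non-real eigenvalue has $|\im E|\ge2\pi g/L$. The distance in Theorem~\ref{t2} is thus optimal up to the logarithm. When the torus is long, we can also show that no sector of the form~\eqref{sector} survives.

\begin{theorem}\label{t3}
For every $\theta\in(0,\pi/2)$ and $\Delta_0>0$ there are $\eta>0$ and $K$, depending only on $\theta,\Delta_0,d,M,g$, with the following property. If $\Delta\ge\Delta_0$ and $L\ge KW$, then $|\arg(\varepsilon_j+\eta)|>\theta$ for some $j$.
\end{theorem}

{\it Proof.} Appendix~\ref{appA} shows that loops which wind once carry substantial weight:
\begin{equation}
J=\int_1^\infty e^{gL+tE_0(g)}Z_1(t)\,dt\ge e^{-CW}.
\label{J}
\end{equation}
Suppose that $|\arg(\varepsilon_j+\eta)|\le\theta$ for all $j$, with $\eta$ to be fixed below. Then
\[
F(\zeta)=\frac{e^{-\eta L\zeta}z(1+L\zeta)}{2A\Omega}=\frac1{2A\Omega}\sum_je^{-\varepsilon_j}e^{-L\zeta(\varepsilon_j+\eta)}
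\]
is analytic and bounded by $1$ in the sector $|\arg\zeta|<\pi/2-\theta$. Take $T=L/2B$, which is at least $4$ for large $K$. Equation~\eqref{dip} gives $|F|\le e^{-\Delta_0L/8B}$ on the interval $I=[1/8B,1/4B]$.

Put $S=1+(g+1)/\Delta_0$. The harmonic measure of $I$ in the sector has a positive minimum on $[1/8B,S]$. By the two-constants theorem~\cite{Ransford}, $|F|\le e^{-2cL}$ on $[1/8B,S]$, where $c>0$ does not depend on $L$, $W$ or $\eta$. We fix $\eta=c/S$. Then $z(t)\le2A\Omega e^{-cL}$ for $T\le t\le SL$.

We now bound the integrand of $J$ in three ranges. For $1\le t\le T$, the bound $e^{gL}Z_1\le e^{-L}\mathcal Z_{g+1}$ makes it at most $A\Omega e^{-L/2}$. For $T\le t\le SL$, it is at most $z(t)$. For $t\ge SL$, the bound $Z_1\le\mathcal Z_0$ makes it at most $A\Omega e^{gL-t\Delta_0}$. Therefore
\[
J\le A\Omega\big(Le^{-L/2}+2SLe^{-cL}+e^{-L}/\Delta_0\big).
\]
Since $\Omega\le L^d$ and $W\le L/K$, this contradicts Eq.~\eqref{J} for large $K$. $\square$

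We can now take the thermodynamic limit. Consider any sequence of systems with fixed $d$ and $M$, with $L\to\infty$ and $\ln\Omega/L\to0$. The convex functions $\Delta$ are locally bounded, uniformly in size. After passing to a subsequence if necessary, they converge to a limit $\Delta_\infty$. The unzipping force is
\[
g_c=\sup\{g\ge0:\Delta_\infty(g)=0\},
\]
and it is finite. We measure {\bf PT} breaking at the bottom of the spectrum in two ways. The {\bf PT} gap $D(g)$ is the distance from $E_0(g)$ to the nearest non-real eigenvalue. The {\bf PT} angle is
\[
\Theta(g)=\lim_{\eta\downarrow0}\ \limsup_{L\to\infty}\ \sup_j|\arg(\varepsilon_j+\eta)| .
\]
We call the polymer {\it bound} if $\Gamma\ge\Gamma_0>0$ along the sequence.

\begin{corollary}\label{c1}
(i) For every potential and every $g>g_c$, $D(g)=O(\ln\Omega/L)$.

(ii) For a bound polymer and $g<g_c$, $\liminf D(g)\ge(1-g/g_c)\Gamma_0$.

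(iii) For every potential, $\Theta(g)\le\pi g/2g_c$ when $g<g_c$. If $L/W\to\infty$, as always in $d=1$, then $\Theta(g)=\pi/2$ when $g>g_c$.
\end{corollary}

{\it Proof.} For $g>g_c$, $\Delta$ is bounded away from zero, so Theorems~\ref{t2} and~\ref{t3} apply. Decreasing $\eta$ only increases $|\arg(\varepsilon_j+\eta)|$. For $g<g'<g_c$, both $\Delta(g')$ and $E_0(g)-E_0(g')$ tend to zero. Apply Theorem~\ref{t1} and let $g'\uparrow g_c$. $\square$

Thus, for a bound polymer, $g_c$ is exactly the force at which non-real levels reach the ground state energy. On a ring or long cylinder it is exactly the force beyond which $\Theta=\pi/2$, with or without a gap. In all cases the threshold for a non-real level anywhere in the spectrum is at most $g_c$.

\section{Discrete Model}

On a periodic lattice with $\Omega$ sites, and $W\ge3$ if $d\ge2$, we take
\begin{equation}
(H_h\psi)(\br)=-e^{h}\psi(\br-\be)-e^{-h}\psi(\br+\be)-\sum_{\be'\perp\be}\psi(\br+\be')+V(\br)\psi(\br).
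\label{lat}
\end{equation}
The sum is over the $2d-2$ transverse unit vectors. For $d=1$ and even $L$, this becomes the model of Ref.~\cite{PMM} after a reflection and the substitution $\psi(x)\to(-1)^x\psi(x)$.

Equation~\eqref{wind} holds with a sum over sites, and (P1) and (P2) are unchanged. Property (P3) holds with $A=1$, since $|E_0(g)+2\cosh g+2d-2|\le M$. In the proof of Eq.~\eqref{gap} we use $\|H_{\mathrm{i}\phi}-H_0\|\le2|\phi|$. Theorems~\ref{t1}--\ref{t3} and Corollary~\ref{c1} therefore hold on the lattice.

The lattice also gives a short treatment of localization. Let $p_\br(g)$ be the product of the positive left and right ground states at $\br$, normalized to sum to one. This is the monomer density of a long chain. The ground state participation ratio is $\mathrm{PR}(g)=1/\sum_\br p_\br(g)^2$.

\begin{theorem}\label{t4}
For every potential and $0<g<g'$, with $\lambda=1-g/g'$,
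\begin{align}
\max_\br p_\br(g)&\le\frac{2M+2\cosh g+2d-2}{L\Delta(g)},\label{deloc}\\
\sum_\br|p_\br(g)-p_\br(0)|&\le8\sqrt{\frac{\Delta(g')}{\lambda\Gamma}},\label{tv}\\
\mathrm{PR}(0)&\le C(1+\Gamma^{-d/2}).\label{pr0}
\end{align}
Hence $\mathrm{PR}(g)$ grows at least linearly in $L$ for $g>g_c$. For a bound polymer it stays bounded for $g<g_c$.
\end{theorem}

{\it Proof.} The matrix $M-H_g$ is nonnegative, with Perron root $\rho_g=M-E_0(g)$. Dividing by $\rho_g$ and conjugating by the right ground state gives a stochastic matrix with stationary law $p(g)$. Let $f_n(g)$ be its probability of first return to $\br$ at step $n$. A loop of $n<L$ steps cannot wind along $x$, so its factors $e^{\pm g}$ cancel. Thus $f_n(g)=(\rho_0/\rho_g)^nf_n(0)$ for $n<L$, and $\sum_{n<L}f_n(g)\le\rho_0/\rho_g$. Kac's formula for the mean return time gives
\[
\frac1{p_\br(g)}=\sum_nnf_n(g)\ge L\Big(1-\frac{\rho_0}{\rho_g}\Big)=\frac{L\Delta(g)}{\rho_g}.
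\]
This proves Eq.~\eqref{deloc}.

For Eq.~\eqref{tv}, write the ground state energy as $E_0(g;V)$. It is jointly concave in $g$ and $V$, by H\"older's inequality for the path sum, as in Ref.~\cite{Kingman}. Its derivative in $V(\br)$ is $p_\br(g)$. Let $f$ be real with $|f|\le1$, and let $\langle f\rangle_g=\sum_\br p_\br(g)f(\br)$. For $0<u\le\Gamma/4$, concavity gives
\[
E_0(0;V)+\lambda u\langle f\rangle_g\ \ge\ E_0(g;V+\lambda uf)\ \ge\ (1-\lambda)E_0(g';V)+\lambda E_0(0;V+uf).
\]
To bound the last term, split a unit vector into its ground state component and an orthogonal part of norm $y$. This gives
\[
E_0(0;V+uf)-E_0(0;V)-u\langle f\rangle_0\ge\min_y\big[(\Gamma-2u)y^2-2uy\big]\ge-2u^2/\Gamma .
\]
Hence $\langle f\rangle_0-\langle f\rangle_g\le\Delta(g')/(\lambda u)+2u/\Gamma$. Let $\kappa=[\Delta(g')/(\lambda\Gamma)]^{1/2}$. If $\kappa\le1/4$, the choice $u=\kappa\Gamma$ bounds this by $3\kappa$, and we maximize over $f$. If $\kappa>1/4$, Eq.~\eqref{tv} is trivial.

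For Eq.~\eqref{pr0}, let $\psi$ be the normalized ground state of $H_0$, and use $f\psi$ as a trial state with $f=e^{2\pi\mathrm{i}x/L}$. Then
\[
\Gamma\,\mathrm{Var}_{p(0)}f\le\sum_\br\psi(\br)\psi(\br+\be)|f(\br+\be)-f(\br)|^2\le(2\pi/L)^2 .
\]
Draw $\br$ and $\br'$ independently from $p(0)$, and let $\ell$ be their periodic distance along $x$. Since $|f(\br)-f(\br')|\ge4\ell/L$, the mean of $\ell^2$ is at most $\pi^2/2\Gamma$. The same holds in each direction. So with probability at least $1/2$, $\br-\br'$ lies in a ball of radius $\pi\sqrt{d/\Gamma}$. Each value of $\br-\br'$ has probability at most $\sum_\br p_\br(0)^2$, which proves Eq.~\eqref{pr0}.

The last two statements follow from Eq.~\eqref{deloc}, and from Eqs.~\eqref{tv} and~\eqref{pr0} with $g<g'<g_c$. $\square$

For a bound polymer on the lattice, the zipped phase is not empty. If $|\re h|\le h_0$, with $h_0$ small compared with $\Gamma_0$, then $H_h$ is a small perturbation of the self-adjoint operator $H_{\mathrm{i}\im h}$, whose gap is at least $\Gamma_0-C/L$. Its lowest eigenvalue is then holomorphic, bounded and periodic in this strip. The Fourier coefficients are $O(e^{-h_0L|w|})$, so $\Delta(h_0/2)\to0$ and $g_c>0$.

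We now apply these results to the models of Ref.~\cite{PMM}, in which $V(\br)=v_\br-V_0\delta_{\br,0}$. The impurity is a rank one perturbation, so $E_1(0)\ge\min v-2d$. Also $E_0(0)\le V(0)$. Therefore
\[
\Gamma\ge\min v-2d-V(0).
\]
In any dimension, and for each realization of the disorder in which this quantity stays above a positive constant, unzipping, delocalization and the closing of the {\bf PT} gap occur at one force. For the parameters of Model B, namely $d=1$, $V_0=20$ and $|v|\le\mu V_0$, this covers every realization when $\mu<0.45$. For any $\mu$, Corollary~\ref{c1}(i) and (iii) and Eq.~\eqref{deloc} still hold for every realization.

In Model A on a ring, $v=0$, and $E=-2\cosh q$ is an eigenvalue when
\[
\cosh Lq-\frac{V_0\sinh Lq}{2\sinh q}=\cosh Lg
\]
(compare Ref.~\cite{Liu}). The largest root tends to the larger of $g$ and $\mathrm{arcsinh}(V_0/2)$. So $g_c=\mathrm{arcsinh}(V_0/2)$, which is about $3.0$ for $V_0=20$. Reference~\cite{PMM} reports instead a ground state energy that turns complex near $g=20$. For even $L$ this is excluded by (P1). What happens at $g_c$ is that non-real excited levels reach the real ground state energy.

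Finally we consider a heterogeneous base sequence, which Ref.~\cite{PMM} left for future work. Let the $P$ bases carry arbitrary lattice potentials $V^{(1)},\dots,V^{(P)}$, bounded by $M$. The transfer matrix is
\[
U_g=e^{-H_g^{(P)}}\cdots e^{-H_g^{(1)}}.
\]
Let $\nu_0$ be its Perron root. Define $E_0(g)=-P^{-1}\ln\nu_0$, and $\Delta$ as before.

\begin{theorem}\label{t5}
If $\Delta\ge C\ln\Omega/L$ and $P\le L/C$, then $U_g$ has a non-real eigenvalue $\nu$ with $P^{-1}\ln(\nu_0/|\nu|)\le C\ln\Omega/L$. The constant does not depend on the sequence.
\end{theorem}

{\it Proof.} The trace of $U_g^n$ is again a sum over winding numbers with nonnegative weights. The derivation of Eqs.~\eqref{dip0} and~\eqref{dip} did not use $Z_w=Z_{-w}$. They therefore hold at $t=nP$, with $A=1$ and $z=\sum_j(\nu_j/\nu_0)^n$. Take $T=L/2B$ and an even $n$ with $T/4\le nP\le T$. For large $C$ such an $n$ exists, and $z\le1/2$. The real eigenvalues contribute at least $1$ to $z$. Hence a non-real one has $|\nu/\nu_0|^n\ge1/(2\Omega)$, which is the claim. $\square$

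\section{Conclusion}

We have established the connection proposed in Ref.~\cite{PMM} for arbitrary bounded potentials in any dimension, in a form that refers to the levels next to the ground state. An unzipped polymer always has non-real levels that converge to its ground state energy. A zipped polymer always has its spectrum in a sector, whose angle is bounded in terms of $g/g_c$ alone. For bound polymers, and for all potentials on rings and long cylinders, these statements give an equivalence. The linear closing of the gap found for the delta well~\cite{PMM} is also the fastest possible, by Eq.~\eqref{gap}. Since $d$ and $V$ are arbitrary, several interacting strands, one of which is pulled, are included.

Some questions remain open. We make no claim at $g=g_c$, or about the participation ratio averaged over all states. For a gapless potential on a torus with $W$ comparable to $L$, we have Corollary~\ref{c1}(i) and the sector bound, but no equivalence. For heterogeneous sequences we have proved only that unzipping implies {\bf PT} breaking. We do not know whether the logarithm in Theorem~\ref{t2} is necessary.

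\appendix

\section{Weight of the loops that wind once}\label{appA}

We prove Eq.~\eqref{J} for $\Delta>0$. Write $E_0=E_0(g)$. Let $R>0$ be the ground state of $H_{-g}$, with $\max R=1$. Then $\Phi=e^{gx}R$ solves $H_0\Phi=E_0\Phi$ on the infinite cylinder. Let $X_t$ be Brownian motion on the cylinder, started at $\br$, and put
\[
Y_t=\exp\Big(-\int_0^t[V(X_s)-E_0]\,ds\Big).
\]
On the lattice, $X_t$ is the walk with unit jump rate per bond, and $V$ is replaced here by $V-2d$. In both cases $Y_t\Phi(X_t)$ is a martingale.

Let $\sigma$ be the first time at which the $x$ coordinate has increased by $L$. Up to that time, $\Phi(X_t)\le e^{g(x+L)}$. Optional stopping at $\min(\sigma,t)$ gives
\[
e^{gx}R(\br)\le e^{g(x+L)}\big(\mathbb E_\br Y_\sigma+\mathbb E_\br Y_t\big).
\]
At fixed size, $\mathbb E_\br Y_t=e^{tE_0}(e^{-tH_0}1)(\br)=O(e^{-t\Delta})$ as $t\to\infty$. Hence $\mathbb E_\br Y_\sigma\ge e^{-gL}R(\br)$.

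The points $X_\sigma$ and $\br+L\be$ lie in the same cross section. For any two such points $\br_1,\br_2$,
\[
\int_W^{W+1}e^{tE_0}k_t(\br_1,\br_2)\,dt\ge e^{-CW}.
\]
In the continuum this follows from $k_t\ge e^{-Mt}(2\pi t)^{-d/2}e^{-dW^2/2t}$. On the lattice it follows from $k_t\ge e^{-Mt}t^n/n!$, where $n\le dW$ is the graph distance. Since $W\ge1$, the strong Markov property at $\sigma$ gives
\[
\int_1^\infty e^{tE_0}k_t(\br,\br+L\be)\,dt\ge e^{-CW}\,\mathbb E_\br Y_\sigma\ge e^{-CW-gL}R(\br).
\]
It remains to integrate over the torus. On the lattice $\sum_\br R\ge1$. In the continuum $R=e^{E_0}e^{-H_{-g}}R$, and this operator has a kernel bounded by $C$, so $\int R\ge1/C$. This proves Eq.~\eqref{J}.

\section{The delta well}\label{appB}

In the continuum, the boundedness of $V$ enters through three estimates. These are the lower bound on $k_t$, an upper bound by a constant times the free kernel for $t\le1$, and a form bound on ${\bf p}^2$ in terms of $H_0$. They persist when $-V_0\delta(x)$, with $V_0>0$, is added in $d=1$. The constants then depend also on $V_0$.

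The lower bound only improves. The Sobolev inequality gives ${\bf p}^2/2\le2H_0+C$, which serves equally well in Theorem~\ref{t1}. For the upper bound, consider a Brownian bridge of duration $t$ with any endpoints. Its expected local time on $L\mathbb Z$ is at most
\[
\int_0^t\Big[\frac1L+\Big(\frac{2\pi s(t-s)}{t}\Big)^{-1/2}\Big]ds\le t+\sqrt{\pi t/2}.
\]
Choose $t_0$ so that $V_0$ times this is at most $1/2$ for $t\le t_0$. Expanding the exponential and using the Markov property (Khasminskii's argument), the Feynman-Kac factor of the well has expectation at most $2$. The semigroup property extends the bound to $t\le1$.

\begin{thebibliography}{99}
\bibitem{Bender} C. M. Bender and S. Boettcher, Phys. Rev. Lett. {\bf 80}, 5243 (1998).
\bibitem{HN} N. Hatano and D. R. Nelson, Phys. Rev. Lett. {\bf 77}, 570 (1996); Phys. Rev. B {\bf 56}, 8651 (1997).
\bibitem{SMB} S. M. Bhattacharjee, J. Phys. A {\bf 33}, L423 (2000).
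\bibitem{LN} D. K. Lubensky and D. R. Nelson, Phys. Rev. Lett. {\bf 85}, 1572 (2000).
\bibitem{PMM} T. Pal, R. Modak, and B. P. Mandal, {\it PT-symmetry breaking transitions in polymeric systems}, arXiv:2212.14394.
\bibitem{Liu} Y. Liu, Y. Zeng, L. Li, and S. Chen, {\it Exact solution of single impurity problem in non-reciprocal lattices}, arXiv:2106.03420.
\bibitem{GK} I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. {\bf 80}, 2897 (1998); Commun. Math. Phys. {\bf 238}, 505 (2003).
\bibitem{GS} I. Goldsheid and S. Sodin, {\it Real eigenvalues in the non-Hermitian Anderson model}, arXiv:1707.02181.
\bibitem{OIK} N. Ohga, S. Ito, and A. Kolchinsky, Phys. Rev. Lett. {\bf 131}, 077101 (2023).
\bibitem{XKDI} G.-H. Xu, A. Kolchinsky, J.-C. Delvenne, and S. Ito, {\it Thermodynamic geometric constraint on the spectrum of Markov rate matrices}, arXiv:2507.08938.
\bibitem{KOI} A. Kolchinsky, N. Ohga, and S. Ito, {\it Cycle affinity and winding localize eigenvalues of Markov generators}, arXiv:2605.15884.
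\bibitem{Stein} E. M. Stein, {\it Topics in Harmonic Analysis Related to the Littlewood-Paley Theory} (Princeton University Press, 1970).
\bibitem{Turan} P. Tur\'an, {\it On a New Method of Analysis and Its Applications} (Wiley, 1984).
\bibitem{JZ} L. Jin and M. Zworski, Ann. Henri Poincar\'e {\bf 18}, 1 (2017).
\bibitem{Ves} E. Vesentini, Boll. Un. Mat. Ital. (4) {\bf 1}, 427 (1968).
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1976), Chap.~VII.
\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{Kingman} J. F. C. Kingman, Quart. J. Math. {\bf 12}, 283 (1961).
\end{thebibliography}

\end{document}
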